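# Can a universal cellular automaton have a regular fate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no intrinsically universal one-dimensional cellular automaton has a sofic limit set. This settles an open problem of Delorme, Mazoyer, Ollinger and Theyssier, for both of the simulation relations they ask about. We also prove that the elementary rules 18, 22, 54, 110, 122, 126 and 146 have non-regular limit languages, as Wolfram's 1984 conjecture predicts. One of our examples uses an idea of Salo and Törmä: a pattern that forces itself into its preimages can be destroyed by a signal from infinity, but never rebuilt. We show that a sofic limit set has room for only boundedly many such irreversible events at a time, and that this restriction passes to every simulated automaton.

## 1 Introduction

A cellular automaton updates a bi-infinite row of symbols by applying the same local rule everywhere. Usually some rows have no predecessor, so the set of possible rows shrinks with time. The rows that are possible at all times form the *limit set*.

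Wolfram [19] observed that the words possible after a fixed number of steps form a regular language. From computations on small rules he conjectured that, for his "chaotic" and "complex" classes 3 and 4, the language of the limit set is not regular. (Surjective rules are the obvious exception.) In the terms of symbolic dynamics, the limit set should not be *sofic*.

Non-sofic limit sets can be built on purpose [10]. It is harder to show that a given automaton has one, because a word may have a history that looks nothing like the intended one. Computational power does not obviously help. Goles, Maass and Martínez [6] constructed automata that simulate arbitrary counter machines and have regular limit languages. Guillon, Meunier and Theyssier [8] constructed an *intrinsically universal* automaton, one that simulates all others, whose limit language is in nondeterministic logarithmic space. Whether such an automaton can have a sofic limit set is Open Problem 3 of [4]. The special case of limit sets of finite type is raised in [8, 9].

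Salo and Törmä [18] gained access to the limit set of the Game of Life through *self-enforcing* patterns, which must be present in every predecessor of a configuration containing them. They destroyed such a pattern with a glider that had been travelling forever, and so exhibited an irreversible event inside the limit set. Gan, Li and Zhu [5] have since used the same patterns to show that Life's limit set is not transitive under translations.

We work in dimension one and stage many irreversible events at once, some of them of a similar kind. There is an obstacle to doing this inside a universal automaton. A pattern that is self-enforcing in the simulated automaton need not be so in the simulator, which may produce it from configurations that simulate nothing. The construction of [8] exploits exactly this. We get around it with a weakening of soficity, called *tameness*, which passes from the simulator to the simulated automaton and still limits irreversible events.

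### 1.1 The cast

The *shooting gallery* is a twelve-state automaton with self-enforcing targets. One trigger arrives from infinity and fires a row of guns, placed so that all targets are hit at the same moment.

*Kinks* are the defects of Rule 18 found by Grassberger [7]. They are self-enforcing as a family: every kink forces a kink in each predecessor. Two kinks can annihilate, and we arrange arbitrarily many simultaneous annihilations with an infinite past.

*Mergers* are collisions in which two gliders go in and one comes out. We use them for Rules 54 and 110. What a merger destroys is information, namely the time at which it took place.

### 1.2 Results

All cellular automata in this paper are one-dimensional. Definitions are in Section 2.

**Theorem 1 (Sofic limit set problem).** *No cellular automaton that is universal for injective or for mixed simulation has a sofic limit set.*

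Boyer and Theyssier [2] proved that, for a suitable fixed number of states, the proportion of universal automata among the totalistic ones tends to 1 as the neighborhood grows. Totalistic rules are those that depend only on the sum of the states in the neighborhood.

**Corollary 2.** *For that number of states, the proportion of totalistic automata with a regular limit language tends to 0.*

We next turn to the elementary rules, which have two states and radius one.

**Theorem 3 (Wolfram's conjecture for elementary rules).** *The limit sets of Rules 18, 22, 54, 110, 122, 126 and 146 are not sofic.*

Rule 122 was treated by Jiang [12] and Rule 22 by Jiang and Wang [13]. To our knowledge the other five cases are new. Up to symmetry, the theorem covers every non-surjective rule listed in classes 3 and 4 in [15, Table 2] except Rule 41, which the Li–Packard classification regards as periodic. We leave that rule open.

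**Corollary 4.** *The automata of Theorems 1 and 3 never reach their limit sets. The size of the minimal finite automaton for the words possible at time $t$ tends to infinity with $t$.*

Indeed, each finite-time image is sofic, so these images are pairwise distinct, and there are only finitely many finite automata of each size.

### 1.3 Computations

The proofs for Rules 54 and 110 use two short lists of gliders and six explicit collisions. These are finite forward simulations. They were carried out by hand, and we give the initial row, final row and running time of each collision so that it can be replayed in any simulator. Theorem 1 and the other five rules do not depend on them.

## 2 Definitions

We refer to [14] for symbolic dynamics. Let $S$ be a finite alphabet and $\sigma$ the shift on $S^{\mathbb Z}$. A *subshift* is a closed shift-invariant set, and its *words* are the finite words occurring in its points. It is *irreducible* if for any two of its words $u,v$, some $uwv$ is also one of its words. It is *sofic* if it is the set of labels of bi-infinite paths in a finite labeled graph, or equivalently if its words form a regular language. The irreducible sofic shifts are those presented by strongly connected graphs.

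A *block map* is a continuous shift-commuting map. Block maps preserve soficity and irreducibility. We use three standard facts about an irreducible sofic shift $Y$ [14, §§4.4, 8.1, 13.3].

- **(F1)** Every proper subshift of $Y$ has smaller entropy.
- **(F2)** A block map on $Y$ is finite-to-one if and only if its image has the same entropy as $Y$.
- **(F3)** $Y$ has a unique measure of maximal entropy, and its support is $Y$.

A *cellular automaton* is a block map $f:S^{\mathbb Z}\to S^{\mathbb Z}$. Its *limit set* is $\Omega(f)=\bigcap_t f^t(S^{\mathbb Z})$. By compactness, $f(\Omega(f))=\Omega(f)$. An *agar* is a configuration that is periodic in both space and time. Rule $k$ is the binary automaton for which $f(x)_i$ is the coefficient of $2^{4x_{i-1}+2x_i+x_{i+1}}$ in the binary expansion of $k$.

A *rescaling* of $f$ is obtained from some $\sigma^z f^t$, $t\ge1$, by packing blocks of $m$ cells into single cells. A *subautomaton* is a restriction to an invariant set $T^{\mathbb Z}$ with $T\subset S$. A *quotient* is a factor under a letter-to-letter surjection. Following [4], $f$ is *universal for mixed simulation* if every cellular automaton has a rescaling that is a quotient of a subautomaton of a rescaling of $f$. Injective simulation is the special case without the quotient, so it suffices to treat mixed simulation.

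## 3 Proofs

We first define tameness and derive its consequences. The three subsections then refute it for particular automata.

For subshifts $X,Y$, write $X\lesssim Y$ if there is a $K$ such that every word of $X$ is a concatenation of at most $K$ *pieces*, each of which is a single letter or a word of $Y$. This relation is transitive, and it holds when $X\subset Y$.

We call $f$ *tame* if there is a sofic shift $Y$ with $f(Y)=Y$ and $\Omega(f)\lesssim Y$. If $\Omega(f)$ is sofic, then $f$ is tame, with $Y=\Omega(f)$ as the witness.

**Lemma 5.**

1. *In a finite labeled graph, the label of any finite path is a concatenation of boundedly many letters and words of the irreducible sofic shifts presented by the strongly connected components.*
2. *If $X\lesssim Y$ and $\pi$ is a block map defined on both, then $\pi(X)\lesssim\pi(Y)$.*
3. *If $X$ is irreducible and $X\lesssim Y_1\cup\dots\cup Y_n$, then $X\subset Y_i$ for some $i$.*

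*Proof.* For (1), a path never returns to a component that it has left.

For (2), cut a preimage of the given word into pieces. Each piece of $Y$ yields a word of $\pi(Y)$, and boundedly many letters near each cut are left over.

For (3), suppose that $X$ lies in no $Y_i$. By irreducibility, $X$ has a word $v$ of length at least 2 that is a word of no $Y_i$. It also has a word containing $K$ disjoint copies of $v$. However we cut the latter into at most $K$ pieces, some copy lies inside a piece, a contradiction. ∎

**Lemma 6.** *If $f$ is tame, there are irreducible sofic shifts $Y_1,\dots,Y_n$ such that:*

1. *$\Omega(f)\lesssim Y_1\cup\dots\cup Y_n$, and $f$ permutes the $Y_i$;*
2. *every power of $f$ is finite-to-one on each $Y_i$;*
3. *some probability measure invariant under $f$ and $\sigma$ has support $Y_1\cup\dots\cup Y_n$.*

*Proof.* Let $Y$ witness tameness. By Lemma 5(1), $Y\lesssim\bigcup Y_i$ for finitely many irreducible sofic $Y_i\subset Y$. We may assume that none of them contains another. By Lemma 5(2), also $Y=f(Y)\lesssim\bigcup f(Y_i)$.

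Fix $j$. Two applications of Lemma 5(3) give $Y_j\subset f(Y_i)\subset Y_k$ for some $i,k$. Then $k=j$ and $Y_j=f(Y_i)$. So every member of the finite family is the image of a member, and $f$ permutes the family.

Entropy cannot increase under a block map, so it is constant on each cycle of this permutation. Now (2) follows from (F2).

Let $\mu_i$ be the measure of maximal entropy of $Y_i$. If $f(Y_i)=Y_j$, then $\mu_j$ is the image of a shift-invariant measure on $Y_i$, whose entropy is at least that of $\mu_j$. By (F3) this measure is $\mu_i$. The average of the $\mu_i$ therefore satisfies (3). ∎

Call a word *null* if its cylinder has measure zero for every probability measure invariant under $f$ and $\sigma$. Self-enforcing patterns supply such words. Following [18], call a clopen set $C$ *self-enforcing* if $f^{-1}(C)\subset C$. Every $f$-invariant $\mu$ then satisfies
$$\mu\bigl(C\setminus f^{-1}(C)\bigr)=\mu(C)-\mu(f^{-1}(C))=0. \tag{1}$$
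So a word that shows a self-enforcing pattern about to be destroyed is null.

**Lemma 7.** *If $f$ is tame, the number of pairwise disjoint null words in a point of $\Omega(f)$ is bounded.*

*Proof.* By Lemma 6(3), a null word is not a word of any $Y_i$. Cut a word of $\Omega(f)$ into at most $K$ pieces as in Lemma 6(1). Each null subword is a one-letter piece or straddles a cut. Hence at most $2K$ of them are pairwise disjoint. ∎

Tameness is inherited by subsystems, which is not the case for soficity of the limit set in any evident way.

**Lemma 8.** *Let $f$ be tame, and let $X$ be a sofic shift with $f(X)\subset X$. Let $h$ be a cellular automaton and $\pi$ a block map on $X$ with $\pi f=h\pi$ and $\Omega(h)\subset\pi(X)$. Then $h$ is tame.*

*Proof.* Take $Y_1,\dots,Y_n$ from Lemma 6. They lie in $\Omega(f)$, since $f$ permutes them. A word of both $X$ and $Y_i$ labels a path in the label product of graphs presenting these two shifts. Lemma 5(1), applied to these products, gives a finite family $\mathcal Z$ of irreducible sofic shifts, each contained in some $X\cap Y_i$, with
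$$X\cap\Omega(f)\lesssim\bigcup\mathcal Z.$$

For $Z\in\mathcal Z$, the image $f(Z)$ is an irreducible subshift of $X\cap\Omega(f)$. By Lemma 5(3) it lies in some member $\tau(Z)$ of $\mathcal Z$. Put $k=|\mathcal Z|$, $p=k!$ and $\mathcal Z'=\tau^k(\mathcal Z)$.

Every $Z\in\mathcal Z'$ is fixed by $\tau^p$, so $f^p(Z)\subset Z$. Since $Z$ lies in some $Y_i$, the map $f^p$ is finite-to-one on $Z$. By (F2) and (F1), $f^p(Z)=Z$.

Let $X_\infty=\bigcap_t f^t(X)$, a subshift of $X\cap\Omega(f)$. By compactness,
$$f(X_\infty)=X_\infty\qquad\text{and}\qquad\pi(X_\infty)=\bigcap_t h^t(\pi(X))\supset\Omega(h).$$
Since $f^k(Z)\subset\tau^k(Z)$, Lemma 5(2) gives $X_\infty=f^k(X_\infty)\lesssim\bigcup\mathcal Z'$. Applying $\pi$, we get $\Omega(h)\lesssim V$, where $V=\pi(\bigcup\mathcal Z')$ is sofic and $h^p(V)=V$. Thus $V\cup h(V)\cup\dots\cup h^{p-1}(V)$ witnesses that $h$ is tame. ∎

**Lemma 9.** *A rescaling of $f$ is tame if and only if $f$ is.*

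*Proof.* Powers and shifts do not change the limit set, and composing with a shift does not change the image of a subshift. A witness for $f$ is a witness for $f^t$. A witness $Y$ for $f^t$ gives the witness $Y\cup f(Y)\cup\dots\cup f^{t-1}(Y)$ for $f$.

Packing carries the limit set to the limit set, and a witness to a witness. Here aligning the cuts with the blocks costs boundedly many extra one-letter pieces. Conversely, unpack a witness for the packed automaton and take the union of its $m$ translates. This is a sofic shift and a witness for the original automaton. ∎

### 3.1 The shooting gallery

Each cell of the gallery has three tracks. The first holds a gun, a target or nothing. The second may hold a trigger, and the third may hold a bullet. In one step:

- triggers move one cell left, and bullets move one cell right;
- a cell holding both a gun and a trigger puts a bullet in its right neighbor;
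- a target that shares its cell with a bullet disappears.

Nothing else changes.

**Lemma 10.** *The shooting gallery is not tame.*

*Proof.* The set of configurations with a target at the origin is self-enforcing. By (1), a letter holding both a target and a bullet is null.

For $t\le0$ define $x^t$ as follows. For each $k\ge1$ there is a gun at $3^k$ and a target at $2\cdot3^k$. There is one trigger, at $-t$. For each $k$ with $t>-3^k$ there is a bullet at $2\cdot3^k+t$.

The trigger passes gun $k$ at time $-3^k$. Before time 0, the resulting bullet stays strictly between $3^k$ and $2\cdot3^k$, where there is no target. So $x^t$ evolves into $x^{t+1}$ for all $t<0$, and $x^0$ lies in the limit set. It contains infinitely many null letters, and Lemma 7 applies. ∎

*Proof of Theorem 1.* Suppose that $f$ is universal and $\Omega(f)$ is sofic. Then $f$ is tame, and so are its rescalings by Lemma 9. By Lemma 8, so are the quotients of their subautomata. One of these is a rescaling of the shooting gallery, which contradicts Lemmas 9 and 10. ∎

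### 3.2 Kinks

Let $f$ be Rule 18, which outputs 1 exactly on the neighborhoods 001 and 100. A *gap* of a configuration is a pair $(p,q)$ of consecutive positions of 1s. Its *length* is $q-p$. It is *wide* if its length is at least 3, and *narrow* otherwise. A *kink* is a gap of odd length.

Suppose that $f(x)$, and hence $x$, has 1s arbitrarily far in both directions. The 1s of $f(x)$ are at the positions $p+1$ and $q-1$, where $(p,q)$ ranges over the wide gaps of $x$. The *child* of a wide gap $(p,q)$ is the gap $(p+1,q-1)$ of $f(x)$. The child of a narrow gap is the gap of $f(x)$ that contains it. Lengths obey the following rule.

> $(*)$ The child of a wide gap has no other parent and is shorter by 2. Between the children of two consecutive wide gaps lies one more gap of $f(x)$. Its parents are the intervening narrow gaps, if any, and its length is 2 plus their total length.

In particular, every kink has a kink among its parents. This gives an analogue of (1). Sabrié and Törmä [17] use the same kind of density argument for $\mu$-limit sets.

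**Lemma 11.** *For every $k\ge1$, the word $w_k=11(01)^k1$ is null.*

*Proof.* Let $\mu$ be invariant under $f$ and $\sigma$. Let $N_n(x)$ count the kinks of $x$ inside $[-n,n]$, and let $W_n(x)$ count the occurrences of $w_k$ there. We claim that for almost every $x$,
$$N_n(f(x))+W_n(x)\le N_{n+1}(x)\le N_n(x)+2.$$

The second inequality is clear. By shift invariance, almost surely $f(x)$ is either all zero or has 1s arbitrarily far in both directions. In the first case the claim holds because each occurrence of $w_k$ begins with its own kink.

In the second case, assign to each kink of $f(x)$ the rightmost kink among its parents. This assignment is injective, and it sends kinks inside $[-n,n]$ to kinks inside $[-n-1,n+1]$. The two kinks of an occurrence of $w_k$ have the same child, so the left one is never assigned. This proves the claim.

Integrating gives $\int W_n\,d\mu\le2$ for all $n$. By shift invariance, $w_k$ has measure zero. ∎

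We now need many copies of these words with an infinite past. We send a disturbance into an agar from infinity, and let kinks ride on the resulting history. The relation between Rule 18 and the linear rule by inserting or deleting cells goes back to Jen [11].

Let $a$ have its 1s at the positions congruent to 0 or 2 modulo 6. Then $f(a)$ is $a$ translated by three cells, so $f^2(a)=a$, and every gap of either phase has a parent. Let $y^0$ agree with $a$ on $(-\infty,0]$, and let its positive 1s be at all the positive even positions.

If all 1s of $x$ lie at positions of the same parity, then $f(x)_i=x_{i-1}+x_{i+1}\pmod 2$. Solving this equation from left to right, we obtain configurations $y^{-1},y^{-2},\dots$ with these properties:

- $f(y^{-t-1})=y^{-t}$;
- the 1s of $y^{-t}$ lie at positions with the parity of $t$;
- $y^{-t}$ agrees with $f^t(a)$ on $(-\infty,t]$.

Each $y^{-t}$ has 1s arbitrarily far in both directions, because $y^0$ does. Call a gap of $y^0$ *old* if it has an infinite chain of ancestors in this history.

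**Lemma 12.** *There are old gaps arbitrarily far to the right.*

*Proof.* A gap of $y^{-t}$ inside $(-\infty,t]$ has a parent inside $(-\infty,t+1]$, since this is true in the agar. Its descendant in $y^0$ is therefore old.

Start from the rightmost gap of $y^{-t}$ inside $(-\infty,t]$. For $-t\le s\le0$, let $(p_s,q_s)$ be its descendant in $y^s$, and put $d_s=q_s+s$. Any four consecutive cells of the agar contain a 1, so $d_{-t}\ge-3$. If the gap is wide at time $s$, then $d_{s+1}=d_s$. If it is narrow, then $d_{s+1}\ge d_s+2$.

Fix $D\ge0$ and suppose that $q_0\le D$. Then $-s-3\le q_s\le D-s$ for all $s$. The interval $[-s-7,-s-4]$ lies in the agar part of $y^s$, so $p_s\ge-s-7$. Thus the length never exceeds $D+7$.

A wide gap gets shorter at each step, so our gap is narrow at least once in every $D+7$ steps. Hence $2\lfloor t/(D+7)\rfloor\le D+3$. For large $t$ this fails, so $q_0>D$. ∎

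**Lemma 13.** *Rule 18 is not tame.*

*Proof.* Choose $2m$ old gaps to the right of the origin, no two of them adjacent. Mark an infinite chain of ancestors of each. The chains are disjoint, because a gap has only one child. Let $x^{-t}$ be obtained from $y^{-t}$ by deleting one 0 from each marked gap.

All gaps of $y^{-t}$ have even length, so the deletion keeps wide gaps wide and narrow gaps narrow. Each marked gap has exactly one marked parent, and unmarked gaps have none. By $(*)$, the configurations $f(x^{-t-1})$ and $x^{-t}$ have the same sequence of gap lengths. They are thus translates of each other, and $x^0\in\Omega(f)$.

In $x^0$ each marked gap is a word 11, and the gaps between them are words 101. So $x^0$ contains $m$ disjoint words of the form $w_k$. Since $m$ is arbitrary, Lemmas 7 and 11 finish the proof. ∎

*Proof of Theorem 3 for Rules 18, 22, 122, 126 and 146.* We show that none of these rules is tame, using Lemma 8 and the well-known relations between them.

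- **Rule 126.** The map $\pi(x)_i=x_i+x_{i+1}\pmod2$ is surjective. Rule 126 outputs $\pi(x)_{i-1}\vee\pi(x)_i$, and Rule 18 is given by $(u\vee v)+(v\vee w)\pmod 2$ on the neighborhood $uvw$. So $\pi$ carries Rule 126 to Rule 18.
- **Rule 146.** It differs from Rule 18 only on 111, which does not occur in the image of Rule 18. Take that image as $X$ and the identity as $\pi$.
- **Rule 122.** It differs from Rule 126 only on 010, which does not occur in the image of Rule 126. Argue in the same way.
- **Rule 22.** Its square preserves the configurations whose odd cells are 0, and acts on their even cells as Rule 146. So Rule 146 is a subautomaton of a rescaling, and Lemmas 8 and 9 apply. ∎

### 3.3 Mergers

Fix an agar of spatial period $q$. We call the translates of its phases *backgrounds*. A *glider* is a configuration that is not $q$-periodic, agrees with some background far to the left and with some background far to the right, and is translated by $d$ cells in $p$ steps. Its *period vector* is $(p,d)$ and its *speed* is $d/p$. We build configurations from gliders by gluing them along common stretches of background.

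A *collision* is a two-sided orbit $(x^t)$ that consists of freely moving gliders for $t\ll0$ and for $t\gg0$. A *merger* is a collision with two incoming gliders of different speeds and one outgoing glider. An *$m$-approach* of a merger is a subword of some $x^t$ in its incoming stage that contains both gliders, with at least $m$ cells of background before, between and after them.

**Lemma 14.** *Fix a merger of $f$. Suppose that for every $m$ some point of $\Omega(f)$ contains $m$ disjoint $m$-approaches. Then $f$ is not tame.*

*Proof.* Suppose that $f$ is tame. Present the $Y_i$ of Lemma 6 by strongly connected graphs with at most $M$ vertices. Take $m\ge qM$ large. By Lemma 6(1), one of the $m$ approaches is a word of some $Y_i$, and so labels a path in its graph.

Put $N=q\cdot M!$. Over each of the three stretches of background, the path contains a cycle of length $jq$ with $j\le M$. We can therefore lengthen each stretch by any multiple of $N$ without changing the endpoints of the path.

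Say that the approach is a subword of $x=x^t$. Let $v_1>v_2$ be the incoming speeds and $v$ the outgoing speed. Let $T$ be $N$ times the product of the three temporal periods. Let $x'$ be $x^{t-T}$ translated by $vT$ cells.

Then $x'$ is obtained from $x$ by moving glider $j$ by $(v-v_j)T$ cells, a multiple of $N$. The middle stretch becomes longer by $(v_1-v_2)T$. So $x$ and $x'$ differ, but only in finitely many cells. Since the outgoing glider has $(T,vT)$ as a period vector, $f^s(x)=f^s(x')$ for some $s$.

Extend the interval occupied by the approach by a large multiple of $N$ on both sides. Let $u$ and $u'$ be the restrictions of $x$ and $x'$ to the new interval. Both arise from the approach by lengthening its stretches by multiples of $N$, so they label paths with the same endpoints. We may also assume that they agree on their first and last $2rs$ letters, where $r$ is the radius of $f$. Replacing $u$ by $u'$ then never changes the $f^s$-image of a configuration.

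Let $z$ label a path from the common end back to the common start. The uncountably many bi-infinite concatenations of $uz$ and $u'z$, aligned at the origin, all lie in $Y_i$ and have the same $f^s$-image. This contradicts Lemma 6(2). ∎

We use one observation about phases. Suppose that the period vectors of two gliders generate the lattice of space-time periods of the agar. Then the gliders can meet in only one way, up to translation. Indeed, moving one glider by a lattice vector amounts to translating the whole picture.

*Proof of Theorem 3 for Rule 54.* We use the agar ${}^\infty(1000)^\infty$, whose lattice of periods is generated by $(2,2)$ and $(2,-2)$. Its gliders were studied in [1]. We need three of them.

| Glider | Configuration | Period vector |
|---|---|---|
| $W$ | ${}^\infty(1000)(1110)^\infty$ | $(2,-2)$ |
| $P$ | ${}^\infty(0001)\,0111\,(0001)^\infty$ | $(2,2)$ |
| $G$ | ${}^\infty(1000)\,1\,0^6\,(1000)^\infty$ | $(4,0)$ |

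Direct simulation gives the following, up to translation. The number on an arrow is the number of steps.
$${}^\infty(1000)\,1\,0^6\,1000\,(1110)^\infty\ \xrightarrow{17}\ {}^\infty(1110)\,1000\,1\,0^6\,1\,0001\,0111\,(0001)^\infty,$$
$${}^\infty(0001)\,0111\,0001\,000\,(1110)^\infty\ \xrightarrow{6}\ {}^\infty(1000)(1110)^\infty.$$
These are the collision $G+W\to W+G+P$ and the merger $P+W\to W$. By the observation above, there is no other way for these pairs to meet.

Fix $m$ and let $D$ be large. Below, "near" means up to an error depending only on $m$, which absorbs the displacements caused by collisions. Place gliders $G_1,\dots,G_m$, with $G_i$ near $iD$. Send in $W_1,\dots,W_{m+1}$ from the right, with $W_j$ near $jD-t$ at time $t$. In the distant past all these gliders move freely, so the orbit lies in the limit set.

For $j\le i$, the glider $W_j$ crosses $G_i$ near time $(j-i)D$ and releases a $P$. If $j<i$, that $P$ is absorbed by $W_{j+1}$ about $D/2$ steps later. No other collisions occur before time $D/4$. At that time, for each $i$, there is a $P$ near $iD+D/4$ facing $W_{i+1}$ near $iD+3D/4$. For large $D$ these are $m$ disjoint $m$-approaches, and Lemma 14 applies. ∎

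For Rule 110, write $\ell_z$ for the block $1^\ell0^z$. The agar is the *ether*, which repeats the word $e=5_3\,1_2\,2_1$. Its lattice of periods is generated by $(3,2)$ and $(7,0)$. Write $\langle u\rangle$ for ${}^\infty e\,u\,e^\infty$.

For each word $u$ in the next table, $\langle u\rangle$ is a glider. The names are Cook's [3] (see also [16]), except that our $B$ is a rigid packet of three of his $B$ gliders.

| Glider | Word | Period vector |
|---|---|---|
| $A$ | $1_2\,2_1$ | $(3,2)$ |
| $B$ | $5_3\,5_3\,5_1\,1_1$ | $(4,-2)$ |
| $C_1$ | $5_4$ | $(7,0)$ |
| $C_2$ | $5_3\,1_2\,2_4$ | $(7,0)$ |
| $E$ | $1_1\,2_1$ | $(15,-4)$ |
| $\bar E$ | $2_3\,1_1$ | $(30,-8)$ |
| $F$ | $5_3\,1_1\,2_1\,1_1$ | $(36,-4)$ |

Collisions of these gliders have been widely catalogued, and we claim no novelty for the following four.

**Lemma 15.** *Rule 110 has the collisions*
$$\begin{aligned}
&\text{(a)}\quad\langle C_2\,e\,E\rangle\xrightarrow{248}\langle\bar E\,e^3\,C_1\,e^{10}A\rangle, &\qquad&\text{(b)}\quad\langle C_2\,e^2\,\bar E\rangle\xrightarrow{125}\langle B\rangle,\\
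&\text{(c)}\quad\langle C_1\,e\,B\rangle\xrightarrow{102}\langle E\rangle, &&\text{(d)}\quad\langle A\,e\,C_1\rangle\xrightarrow{38}\langle F\rangle.
\end{aligned}$$

*Proof.* The identities, which hold up to translation, are obtained by simulation. In block notation, one step of the rule reads the row from left to right with a counter $c$. On the block $\ell_z$ it does two things in order:

1. If $\ell\ge3$, it writes $(c+2)_{\ell-2}$ and resets $c$ to 0. Otherwise it adds $\ell$ to $c$.
2. If $z\ge2$, it writes $(c+1)_{z-1}$ and resets $c$ to 0. Otherwise it adds 1 to $c$.

The counter equals 3 after each copy of $e$. Here are some intermediate rows for comparison.

| Collision | Step | Row |
|---|---|---|
| (a) | 32 | $\langle 8_8\,1_2\,2_1\rangle$ |
| (a) | 53 | $\langle 5_5\,1_1\,2_1\,7_2\,1_2\,2_1\,A\rangle$ |
| (b) | 90 | $\langle 5_3\,1_5\,2_1\,2_3\,1_1\rangle$ |
| (c) | 51 | $\langle 5_3\,1_5\,2_1\,5_1\,1_1\,3_2\,2_1\rangle$ |
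| (d) | 28 | $\langle 5_1\,5_4\rangle$ |

The incoming gliders move apart in backward time, and the outgoing ones move apart in forward time. Following each glider through one period shows that its edges do not fluctuate enough to close the displayed stretches of ether. So each identity extends to a collision. ∎

*Proof of Theorem 3 for Rule 110.* Collisions (a), (b) and (c) let a left-moving glider, the *walker*, cycle through the forms $E,\bar E,B$ while consuming stationary gliders. At the site of each collision (a) it leaves a stationary $C_1$ and a right-moving $A$. It leaves nothing else behind.

We can schedule each collision within 30 steps of any sufficiently late time. To do so, translate its space-time diagram along the period vector of the incoming walker. This fixes the position and phase of the stationary glider, which we place there for all earlier times. Its background matches that of the previous stationary glider, because both match the background to the left of the walker.

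Fix $m$, let $D$ be large, and put $s_j=100^{m-j}D$ for $0\le j\le m$. Let the walker arrive from the far right as an $E$. Schedule a collision (a) near each time $-s_j$, and call its position site $j$. Schedule (b) and (c) at one third and two thirds of each intervening time interval. The orbit has an infinite past, so it lies in the limit set.

The walker always moves left at speed at least $4/15$. So for large $D$, site $j+1$ lies at least $99s_{j+1}/4$ cells to the left of site $j$. By time 0, the $A$ from site $j+1$ has travelled only about $2s_{j+1}/3$ cells. It has met nothing, and it faces the $C_1$ at site $j$.

The period vectors of $A$ and $C_1$ generate the lattice of the ether, so each of these $m$ pairs is heading for the merger (d). All distances between gliders at time 0 grow with $D$. For large $D$ we thus have $m$ disjoint $m$-approaches, and Lemma 14 applies. ∎

## 4 Irregular conclusions

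None of our proofs describes the limit set in question. We exhibit a few of its points, and show that no sofic shift mapped onto itself by the automaton can contain them all. This gives no information about the higher levels of the Chomsky hierarchy. For universal automata, there is still room between Theorem 1 and the logarithmic space construction of [8].

**Question 1.** Can an intrinsically universal automaton have a context-free limit language? Is the limit language of Rule 110 decidable?

One elementary rule remains from the list in [15].

**Question 2.** Is the limit set of Rule 41 sofic?

The decomposition into finitely many irreducible pieces in Lemma 6 is special to dimension one. The Game of Life is universal and has a non-sofic limit set [18], but that proof uses a particular self-enforcing pattern of Life.

**Question 3.** Can an intrinsically universal two-dimensional automaton have a sofic limit set?
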